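\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsthm,amssymb,enumerate}

\newtheorem{teor}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\val}{val}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kh}{\widehat{K}}

\begin{document}

\title{Finite groups with few automorphism orbits per element order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ let $\qq(G)$ be the number of orbits of $\Aut(G)$ on $G$ divided by the number of element orders of $G$. It is proved that the index of the solvable radical of $G$ is bounded in terms of $\qq(G)$ alone. This answers a question of Bors, Giudici and Praeger. The bound has the form $\exp(C\qq(G)^C)$ and is best possible apart from the value of the absolute constant $C$.
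\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Write $\omega(G)$ for the number of orbits of $\Aut(G)$ on $G$, $\oo(G)$ for the number of element orders of $G$, and $\Rad(G)$ for the solvable radical. Automorphisms preserve orders, so $\qq(G):=\omega(G)/\oo(G)$ is at least $1$. The groups with $\qq(G)=1$ were studied by Zhang \cite{zhang}. Groups with small $\omega(G)$ have been considered by many authors, from Laffey and MacHale \cite{lm} to, recently, Kato \cite{kato}. Extending a theorem of Kohl \cite{kohl} on simple groups, Dantas, Garonzi and Bastos \cite{dgb} proved that $\omega(G)$ bounds $|G|$ when $\Rad(G)=1$, and hence always bounds $|G:\Rad(G)|$. They also found infinitely many non-solvable groups with $\omega(G)=7$.

Bors, Giudici and Praeger \cite{bgp} showed that $|G:\Rad(G)|$ is bounded by a function of $\omega(G)-\oo(G)$, and also by a function of the two parameters $\qq(G)$ and $\oo(\Rad(G))$. In their concluding chapter they asked whether $\qq(G)$ alone is enough. The difficulty is that the radical may supply so many element orders that the orbits of $G/\Rad(G)$ become negligible. In Section \ref{sec:main} we answer the question affirmatively, proving that
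$$\log|G:\Rad(G)|\leq C\,\qq(G)^C$$
for an absolute constant $C$. The direct powers of $\Alt(5)$ show that a power of $\qq(G)$ is needed on the right. The proof depends on the classification of the finite simple groups.

We start from the counting method of \cite{dgb}: orbits add up along a characteristic series, and they multiply over the factors of a socle. The main obstacle is also visible in \cite{dgb}. The groups with seven orbits constructed there are extensions of a space of $2\times m$ matrices by $\SL(2,\FF_4)$, and they have few orbits because $\GL(m,\FF_4)$ acts on the multiplicity space. In Section \ref{sec:lin} we show that a classical group is responsible whenever a primitive module of large dimension has few orbits, and we bound the fields of scalars that can occur.

In Section \ref{sec:exp} we use this to improve additive counting by a power. A $p$-group of exponent $p^e$ has more than $e$ orbits. If a perfect group acts on it without fixed points, then it has at least $e^{1+c}$ orbits, up to a factor that we can control. The passage to a Frattini quotient and the use of orbits on subsets come from work on class numbers \cite{pyber,bp,keller}, as does the use of a powerful subgroup \cite{jaikin}. Our treatment of primitive linear groups follows the usual pattern, as in \cite{liebeck}.

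\section{Linear groups with few orbits}\label{sec:lin}

All groups are finite and act on the right, and logarithms are to base $2$. The letters $C$ and $c$ denote positive absolute constants, which may change from one occurrence to the next. If $A$ acts on a group $X$ by automorphisms, $\omega_A(X)$ is the number of orbits. An $A$-section is a quotient of two $A$-invariant subgroups. A group is \emph{semisimple} if it is a direct product of non-abelian simple groups.

For each irreducible $\FF_pA$-module $V$ we fix a system of imprimitivity $\Omega$, possibly $\{V\}$, such that the stabilizer of a block $U\in\Omega$ induces a primitive group $A_U$ on $U$. We also fix a subfield $F=F(V)$ of $\End(U)$, maximal among those normalized by $A_U$, and transport it to the other blocks by $A$. Write $|F|=q=p^f$. For $N\unlhd A$, let $N_U\unlhd A_U$ be the group induced on $U$ by its stabilizer in $N$. For $N\leq A_U$, let $N^0$ be the subgroup of $F$-linear elements. The aim of this section is the following theorem.

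\begin{teor}\label{fields}
Let $L$ be a perfect normal subgroup of $A$. Let $V=V_1\oplus\cdots\oplus V_k$, where the $V_i$ are irreducible $A$-modules over possibly different prime fields, and $L$ acts non-trivially on each $V_i$. Suppose that $\omega_A(V)\leq\nu$ and $\omega_A(L/C_L(V))\leq\nu$. Then there is a set $\mathcal Q$ of prime powers, with product at most $\nu^C$, such that each $F(V_i)$ embeds in $\FF_q$ for some $q\in\mathcal Q$.
\end{teor}

Four lemmas precede the proof. The first collects the elementary counting rules; compare \cite[Lemma 1 and Theorem 2]{dgb} and \cite{stroppel}.

\begin{lemma}\label{count}
Let $A$ act on $X$, and let $N$ be an $A$-invariant normal subgroup.
\begin{enumerate}[(1)]
\item $\omega_A(X)\geq\omega_A(N)+\omega_A(X/N)-1$ and $\oo(X)\leq\oo(N)\oo(X/N)$.
\item If $X=X_1\times X_2$ with $A$-invariant factors, then $\omega_A(X)\geq\omega_A(X_1)\omega_A(X_2)$.
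\item Suppose that $A$ permutes the non-trivial factors of $X=X_1\times\cdots\times X_m$. Then $A$ has at most $\omega_A(X)$ orbits on sets of factors. If $A$ is transitive on the factors and $N_A(X_1)$ has $k$ orbits on $X_1$, then $\omega_A(X)\geq\binom{m+k-1}{m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), count the orbits inside and outside $N$, and note that $|x|=r|x^r|$ where $r=|xN|$. Part (2) is clear. In (3), the orbit of an element determines the orbit of its support, and also the multiset of the orbits of its coordinates.
\end{proof}

\begin{lemma}\label{simple}
Let $S$ be a non-abelian simple group.
\begin{enumerate}[(1)]
\item $\log|\Aut(S)|\leq C(\log\omega(S))^3$, and $\log\oo(S)/\log\omega(S)\to0$ as $|S|\to\infty$.
\item The order of the Schur multiplier $H_2(S)$ is at most $C\log\omega(S)$, and $|\Out(S)|$ is a product of three integers which are at most $C\log\omega(S)$.
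\item Let $S$ be of Lie type, of rank $r$ over $\FF_s$. Then $s^r\leq\omega(S)^C$. If $S$ is a section of $\Sym(n)$, then $s\leq Cn$ and $s^r\leq n^C$. If $S$ is a section of a linear group of degree $n$ in the defining characteristic, then $r\leq Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Lemma 2.3]{bmt} and \cite[Theorem 1.1.3]{bgp}. For $s^r\leq\omega(S)^C$ see \cite[Section 3]{bmt}. The rest follows from the results on multipliers, automorphisms and minimal degrees in \cite[Chapter 5]{kl}, since a non-abelian simple section of $\Sym(n)$ embeds in $\Sym(n)$ \cite{kp}.
\end{proof}

\begin{lemma}\label{perm}
Let $A\leq\Sym(\Omega)$ have at most $\mu$ orbits on subsets, where $\mu\geq4$. Let $X\unlhd A$, and suppose that $\omega(S)\leq\mu$ for every non-abelian composition factor $S$ of $X$. Then every composition factor of $X$ is alternating or is a section of $\Sym(n)$ with $n\leq C\log\mu$. Moreover $\log|\Delta|\leq C(\log\log\mu)^2$ for every $X$-orbit $\Delta$.
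\end{lemma}

\begin{proof}
We may replace $A$ by the group induced on $\Delta$ by its stabilizer. Take a maximal chain of blocks $\Delta_0\subset\cdots\subset\Delta_l=\Delta$. Let $k_i\leq\mu$ be the number of orbits of the stabilizer of $\Delta_i$ on its subsets. Then $k_0=2$ and $k_{i+1}\geq k_i(k_i+1)/2$, so $l\leq C\log\log\mu$.

The stabilizer of $\Delta_i$ induces a primitive group $A_i$, of degree $n_i$ say, on the translates of $\Delta_{i-1}$ inside $\Delta_i$. The stabilizer in $X$ induces a transitive normal subgroup $X_i$ of $A_i$, and each composition factor of $X$ is a composition factor of some $X_i$. If $A_i$ does not contain $\Alt(n_i)$, then $|A_i|<50n_i^{\sqrt{n_i}}$ by \cite{maroti}, and $2^{n_i}\leq\mu|A_i|$ gives $n_i\leq C\log\mu$. Otherwise $n_i\leq4$ or $X_i\geq\Alt(n_i)$. In the last case $\Alt(n_i)$ is a section of a composition factor of $X$, so $n_i\leq C(\log\mu)^3$ by Lemma \ref{simple}. Both assertions follow.
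\end{proof}

\begin{lemma}\label{linear}
Let $V$ be an irreducible $\FF_pA$-module with $\omega_A(V)\leq\gamma$, and let $N\unlhd A_U$. Then $|\Omega|<\gamma$ and the following hold.
\begin{enumerate}[(1)]
\item If $N$ is solvable, then $N^0$ modulo its scalars has order at most $2^{C(\log\log2\gamma)^2}$, and its prime divisors are at most $C\log\gamma$.
\item If $N^0$ is not scalar, then either $q\leq\gamma^C$, or $N$ has a composition factor of Lie type over a field $\FF_s$ such that $F$ embeds in $\FF_{s^{360}}$.
\item Either $\dim_FU\leq\gamma^C$, or $A_U$ has a normal quasisimple classical subgroup $E$ of characteristic $p$ with the following properties. As an $\FF_pE$-module, $U$ is a sum of fewer than $\gamma$ copies of the natural module (or of its dual), whose field of definition embeds in $F$. The non-abelian composition factors of $A_U/E$ are sections of $\GL(\gamma,F)$.
\end{enumerate}
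\end{lemma}

\begin{proof}
Lemma \ref{count} gives $|\Omega|<\gamma$, and $A_U$ has at most $\gamma$ orbits on $U$. Let $E\leq A_U^0$ be normal in $A_U$. The algebra $F[E]$ is semisimple. Its centre is a field by primitivity, and equals $F$ by maximality. Thus $U=W\otimes_FT$ with $F[E]=\End_F(W)$, and $E$ is scalar if it is abelian. In the same way $U=W_0\otimes_{F_0}T_0$, where $F_0\subseteq F$ is the centre of $\FF_p[E]=\End_{F_0}(W_0)$. The group $A_U$ preserves both decompositions.

Suppose that $w=\dim_FW\geq2$. Considering pure tensors, we see that $A_U$ has at most $\gamma$ orbits on the projective space of $W$. Hence
\begin{equation}\label{eq:order}
q^{w-1}\leq\gamma f\,|A_U^0:C_{A_U^0}(E)|.
\end{equation}
Since $f\leq q^{3/5}$, this gives
\begin{equation}\label{eq:small}
w\leq C\log\gamma\ \text{ and }\ q\leq\gamma^C,\quad\text{provided that }\log|A_U^0:C_{A_U^0}(E)|\leq Cw^{2/3}.
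\end{equation}
Let $\mathcal P$ be a non-empty $A_U$-invariant set of points of the projective space. The least number of points of $\mathcal P$ whose span contains a given point is constant on orbits, and its values form an interval starting at $1$. Hence
\begin{equation}\label{eq:span}
q^w\leq(q|\mathcal P|)^\gamma .
\end{equation}

First let $E$ be nilpotent. Its characteristic abelian subgroups are cyclic and central, so by P.~Hall's theorem \cite[5.4.9]{gorenstein} it is a central product of $Z(E)$ and extraspecial groups, with $|E:Z(E)|=w^2$. The automorphisms centralizing $Z(E)$ form an extension of $E/Z(E)$ by a subgroup of a product of symplectic groups. This group has order at most $w^{C\log w}$, and its prime divisors are at most $w+1$. So \eqref{eq:small} applies. Taking $E=\Fit(N^0)$ we obtain (1).

Next let $E$ be the product of an $A_U$-class of $k$ components of $A_U^0$, with simple quotient $S$. Suppose that $S$ is not of Lie type in characteristic $p$, or belongs to a fixed finite list. The lower bounds of Landazuri--Seitz, James and Wagner for degrees \cite[Section 5.3]{kl} give $\log|\Aut(E)|\leq Cw^{2/3}$, unless $E=\Alt(m)$ with $m$ large and $W$ is the fully deleted permutation module. In that case \eqref{eq:span}, applied to the points given by differences of two basis vectors, yields $m\leq\gamma^C$, and then \eqref{eq:order} yields $q\leq\gamma^C$. So $w,q\leq\gamma^C$ in all these cases.

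Now suppose that $S$ is of Lie type over $\FF_s$ in characteristic $p$. Then $F_0$ embeds in $\FF_{s^6}$. Fix independent $w_1,w_2\in W_0$ and $0\neq x\in T_0$. For $a\in F\setminus F_0$, the orbit of $w_1\otimes x+w_2\otimes ax$ determines $a$ up to $\PGL(2,F_0)$ and $\Aut(F)$. Thus $q-|F_0|\leq\gamma f|F_0|^3$, and so $q\leq\gamma^C$ or $|F:F_0|\leq6$. This proves (2), because a non-scalar $N^0$ has a component or a non-scalar Fitting subgroup.

Keep this $E$ and suppose that $w>\gamma^{C_1}$, where $C_1$ is a large constant. Let $m$ be the least dimension of a non-trivial module for the simply connected algebraic group. By Steinberg's theorem, the module of each component is a tensor product of twists of $b\geq1$ non-trivial restricted modules. Thus $w\geq m^{kb}$, and $s\leq q^{Cb}$ by \cite[5.4.6 and 5.4.7]{kl}. As $|\Aut(S)|\leq s^{Cm^2}$, inequality \eqref{eq:order} gives $w\leq C(kb)^2m^2$. Since $w$ is large, it follows that $kb\leq2$, that $w\leq Cm^2$, and that $S$ is classical of large rank.

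By \cite[Theorem 5.1]{lubeck}, up to twists and duals, $W$ is the natural module or a non-trivial composition factor of a tensor product of two natural modules. In the latter case $w\geq m^2/3$, while at most $s^{Cm}\leq q^{Cm}$ points are fixed by a Sylow $p$-subgroup of $E$, these being the highest weight lines. Then \eqref{eq:span} gives $m\leq C\gamma$, a contradiction. So $k=1$ and $W_0$ is natural. The rank of a tensor is constant on orbits and $w>\gamma$, so $\dim_{F_0}T_0<\gamma$. As $\Out(E)$ is solvable, the second alternative of (3) holds.

It remains to assume that $w\leq\gamma^{C_1}$ for all the subgroups $E$ considered. The generalized Fitting subgroup of $A_U^0$ is a product of at most $1+\log d$ of them, where $d=\dim_FU$, and its centralizer in $A_U^0$ is scalar. Each $A_U^0/C_{A_U^0}(E)$ embeds in $\PGL(W)$. Hence $q^{d-1}\leq\gamma fq^{(1+\log d)\gamma^{2C_1}}$, and $d\leq\gamma^C$.
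\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
We may assume that $C_L(V)=1$. Use the notation $\Omega_i,U_i,F_i,q_i,f_i$ for $V_i$. By Lemma \ref{count}, $\prod_i\omega_A(V_i)\leq\nu$. So we may put in $\mathcal Q$ all the $q_i$ with $q_i\leq\omega_A(V_i)^C$, and disregard these indices. In particular we may assume that $q_i-1\geq2f_i^4\sqrt{q_i}$.

Suppose that $L_{U_i}^0$ is not scalar, and let $S$ over $\FF_s$ be given by Lemma \ref{linear}(2). If $S$ were a section of $\Sym(\Omega_i)$, we would have $q_i\leq\omega_A(V_i)^C$. So $S$ is a composition factor of $L$. The distinct $s$ arising from the socle of $L/\Rad(L)$ have product at most $\nu^C$, by Lemmas \ref{count} and \ref{simple}. The others satisfy $s\leq C\log\nu$, by Lemma \ref{perm} applied to the action on the factors of that socle. The product of all prime powers up to $C\log\nu$ is at most $\nu^C$. So we may put all these $s^{360}$ in $\mathcal Q$.

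For the remaining indices $L_{U_i}^0$ is scalar. Then $L_{U_i}$ is metabelian, so the perfect group $L$ acts non-trivially on $\Omega_i$. By averaging, there is $x\in L$ acting non-trivially on $\Omega_i$ for a set $I$ of these indices that carries at least half of their sum $\sum\log q_i$. For $i\in I$ choose the block $U_i$ so that $U_ix\neq U_i$, and choose $0\neq u_i\in U_i$. Consider the vectors
$$v(a)=\sum_{i\in I}\bigl(u_i+(a_iu_i)x\bigr),\qquad a\in\prod_{i\in I}F_i^*.$$
An element of $A$ carrying one of them to another fixes or swaps $U_i$ and $U_ix$, for each $i$. So there is $b$ such that, for at least $\nu^{-1}\prod_I((q_i-1)/2)$ tuples $a$, some $\alpha\in A$ fixing all these blocks maps $v(b)$ to $v(a)$. Such an $\alpha$ fixes $u_i$ and maps $b_iu_i$ to $b_i'u_i$, where $b_i'$ is a Galois conjugate of $b_i$. Hence $\alpha^{-1}x\alpha x^{-1}\in L$ maps $b_i'u_i$ to $a_iu_i$ for every $i\in I$.

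It follows that the stabilizer in $L$ of all the lines $F_iu_i$ induces on them a semilinear group whose linear part $D\leq\prod_IF_i^*$ satisfies
$$|D|\geq\nu^{-1}\prod_{i\in I}\frac{q_i-1}{2f_i^2}.$$
Every element of $D$ is a tuple of eigenvalues of some $g\in L$ on the $V_i$. If $g$ has a cycle of length $l$ on $\Omega_i$, then $g^{lf_i}$ is scalar on each block of that cycle. So $g$ has at most $|\Omega_i|f_i^2$ distinct eigenvalues on $V_i$. The sets of eigenvalues depend only on the $A$-orbit of $g$, whence $|D|\leq\nu\prod_I|\Omega_i|f_i^2$. Since $\prod_I|\Omega_i|\leq\nu$, we obtain $\prod_I\sqrt{q_i}\leq\nu^3$. Thus the remaining $q_i$ have product at most $\nu^{12}$.
\end{proof}

\section{The exponent of a $p$-group acted on by a perfect group}\label{sec:exp}

Here we prove the improvement of additive counting announced in the introduction.

\begin{teor}\label{exponent}
Let $L$ be a perfect normal subgroup of $A$, and let $P$ be a normal $p$-subgroup of $A$ with $C_P(L)=1$. Let $\lambda\geq2$ be an integer such that
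\begin{enumerate}[(i)]
\item $|F(V)|\leq2^\lambda$ for every $A$-chief factor $V$ of $P$ not centralized by $L$;
\item the classical composition factors of $L$ of characteristic $p$ have dimension at most $\lambda$;
\item normal $p$-subgroups of quotients of $L/(L\cap P)$ have exponent at most $p^\lambda$.
\end{enumerate}
If $P$ has exponent $p^e$ and $n=\omega_A(P)$, then $e\leq C\lambda n^{1-c}$.
\end{teor}

We write abelian $p$-groups additively, and $T[p^i]$ is the kernel of multiplication by $p^i$. An element of a homocyclic group $B$ is \emph{primitive} if it is not in $pB$. The following remark will be used twice.

Let $T$ have rank at most $R$ and exponent at least $p^k$, and put $\theta=\lfloor k/R\rfloor$. There is $i$ with $p^{i+\theta}\leq\exp T$ such that no cyclic direct factor has order strictly between $p^i$ and $p^{i+\theta}$. Then $T$ has a characteristic subgroup and a characteristic quotient,
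\begin{equation}\label{eq:homo}
p^i\bigl(T[p^{i+\theta}]\bigr)\quad\text{and}\quad T/(T[p^i]+p^\theta T),
\end{equation}
which are homocyclic of exponent $p^\theta$.

We turn to the proof of Theorem \ref{exponent}. Since $e<n$, we may assume that $n$ is large and that $e>n^{3/4}$.

\subsection{}\label{homocyclic} $P$ has a homocyclic $A$-section $B_0$ of exponent $p^{t_0}$, with $t_0\geq e^2/(32n)$, such that $L$ acts non-trivially on $B_0/pB_0$.

\medskip

Put $s=\lceil\log n\rceil+3$ and $M=P^{p^s}$. The group $M/M^{p^2}[M,M,M]$ has an $A$-invariant series with four elementary abelian factors. Each factor has $A$-length less than $n$ by Lemma \ref{count}, so it is centralized by $x^{p^{s-3}}$ for all $x\in P$. Hence $x^{p^s}$ centralizes the whole quotient. It follows that $M'\leq M^{p^2}$, so $M$ is powerful.

Put $M_i=M^{p^i}$. Then $M_i'\leq M_{2i}$, and taking $p$-th powers maps $M_i/M_{i+1}$ homomorphically onto $M_{i+1}/M_{i+2}$ \cite[Chapter 2]{ddms}. If $\exp M=p^{e'}$, then $e'\geq e-s\geq e/2$. The $A$-lengths of the factors $M_i/M_{i+1}$ do not increase, and they are at most $2n/e'$ for $i\geq e'/2$. So they are constant on $t_0\geq e^2/(32n)$ consecutive indices in $[e'/2,e')$. If $i$ is the first of these, $B_0=M_i/M_{i+t_0}$ is homocyclic.

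If $L$ centralized $B_0/pB_0$, it would centralize all later factors. Being perfect, it would then centralize $M_i$, contrary to $C_P(L)=1$. \hfill$\qed$

\medskip

Put $\gamma=\lceil10n/t_0\rceil$ and $\Gamma=\gamma\lambda\log n$. It suffices to prove that $t_0\leq\Gamma^C$, since this inequality and $t_0\geq e^2/(32n)$ imply the theorem. Suppose then that $t_0$ exceeds a sufficiently large fixed power of $\Gamma$.

The number of orbits on elements of order $p^j$ in $B_0$ does not decrease with $j\leq t_0$, and these numbers have sum at most $n$. So with $t_1=\lceil t_0/2\rceil$, there are fewer than $\gamma$ orbits on the primitive elements of $B_0/p^{t_1}B_0$. Let $X$ be the group induced by $L\cap P$ on this module, and let $X_j$ be the kernel of its action modulo $p^j$. The map $1+p^jY\mapsto Y$ identifies $X_j/X_{j+1}$ with an $A$-submodule $\xx_j$ of $\End(B_0/pB_0)$. Taking $p$-th powers shows that $\xx_2\subseteq\xx_3\subseteq\cdots\subseteq\xx_{t_1-1}$. Put $t=\lfloor t_1/2\rfloor$, $\xx=\xx_t$ and $B=B_0/p^tB_0$. Lemma \ref{count} gives $\omega_A(\xx)\leq\gamma$, and
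\begin{equation}\label{eq:few}
A\text{ has fewer than }\gamma\text{ orbits on the primitive elements of }B.
\end{equation}

We shall replace $B$ a bounded number of times by $B/p^\theta B\cong B[p^\theta]$, where $\theta\geq t/\Gamma^C$, and rename $\theta$ as $t$. This preserves \eqref{eq:few}, and $t$ remains larger than any fixed power of $\Gamma$ that we need. From now on $X$, $X_j$ and $\overline L$ denote the groups induced by $X$, $X_j$ and $L$ on the current $B$.

\subsection{}\label{irred} An $A$-invariant subgroup $B'$ of $B$ of exponent $p^{t-i}$ contains $p^{i+\gamma}B$.

\medskip

Choose $w\in B'$ primitive in $p^iB$. If $v\in p^iB$ has order $p^k$ modulo $B'$, then the primitive elements $w+p^jv$ of $p^iB$, for $1\leq j\leq k$, have distinct orders modulo $B'$. So $k<\gamma$ by \eqref{eq:few}. \hfill$\qed$

\subsection{}\label{support} There are $N\leq\Gamma^C$ and a $p'$-element $h\in A$, non-trivial on $B$, such that $[B,h]$ and $[\xx,h]$ have rank at most $N$. Moreover $|\overline L:O_p(\overline L)|\leq p^{\Gamma^C}$.

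\medskip

Let $\mathcal V$ be the list of the $A$-composition factors of $B/pB$ and $\xx$. It has at most $2\gamma$ members. Each is an $A$-chief factor of $P$ with at most $\gamma$ orbits. Let $C_2$ be a large constant. If $\dim_FU\leq\Gamma^{C_2}$ for every $V\in\mathcal V$ not centralized by $L$, then by (i) all these $V$ have $\FF_p$-dimension at most $\Gamma^C$. In this case both assertions hold, with $h$ any $p'$-element of $L$ acting non-trivially on $B$.

Otherwise let $V\in\mathcal V$ be any factor not centralized by $L$ with $\dim_FU>\Gamma^{C_2}$. Lemma \ref{linear}(3) gives a classical group $E$ of dimension at least $\Gamma^{C_2-1}$. Put $S=E/Z(E)$. By Lemma \ref{simple}, $S$ is not a section of $\Sym(\gamma)$, so it is a composition factor of $A/C_A(V)$. For the same reason, (ii) shows that $E\not\leq L_U$. Hence $L_U$ centralizes $E$, and $|L_U|\leq p^{\lambda\gamma^2}$. Since $|L/C_L(V)|\leq|L_U|^{\gamma}\gamma!$, the second assertion follows.

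Fix one such $V$. Let $D$ be a subnormal subgroup of $A$, minimal such that $S$ is a composition factor of $D/C_D(V)$. Then $D$ has a unique maximal normal subgroup, with quotient $S$. Let $V'\in\mathcal V$. As $S$ is not a section of $\Sym(\gamma)$, the group $D$ fixes every block $U'$ of $V'$. Suppose that it acts non-trivially on $U'$. By Lemma \ref{simple}(3), the second alternative of Lemma \ref{linear}(3) holds for $U'$, with a classical group $E'$, and $D$ has trivial image in $A_{U'}/E'$. So $D$ induces exactly $E'$ on $U'$.

Thus $D$ induces on the sum of all the members of $\mathcal V$ a quotient of the simply connected group of type $S$. On each block it acts trivially, or as on fewer than $\gamma$ copies of the natural module or of its dual. By (i), the field of definition of this module has degree at most $\lambda$. A non-central $p'$-element of a long root subgroup $\SL_2$ has a non-zero commutator space of dimension at most $4$ on the natural module. Lift it to a $p'$-element $h\in D$. Then $N=8\gamma^3\lambda$ will do. Finally $h$ is non-trivial on $V$, hence on $B/pB$. \hfill$\qed$

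\subsection{}\label{cyclic} Put $R=N+2N^2$. We may assume that every cyclic $X_2$-submodule of $B$ has rank at most $2R$, and that $B$ has an $X_2$-quotient of rank at most $R$ and exponent $p^t$.

\medskip

Choose at most $N$ commutators $u_i=[x_i,h]$, with $x_i\in X_2$, whose leading terms form a basis adapted to the flag $[\xx_2,h]\subseteq[\xx_3,h]\subseteq\cdots$. Each $x_i$ is taken in the first $X_j$ for which the corresponding basis vector lies in $[\xx_j,h]$. By coprime action, $X_j/X_{j+1}$ is generated by the images of $C_{X_j}(h)$ and of suitable powers of the $u_i$. Therefore $X_2=C_{X_2}(h)\langle u_1,u_2,\ldots\rangle$.

So $J=\langle h,u_1,u_2,\ldots\rangle\leq\Aut(B)$ is generated by the $X_2$-conjugates of $h$, and is normalized by $X_2$. Each $[B,u_i]$ has rank at most $2N$. Hence the $X_2$-modules $[B,J]$ and $B/C_B(J)$ have rank at most $R$. Both have exponent $p^t$, because $[B,h]$ is a non-zero direct summand of $B$. All this remains true when $B$ is replaced by $B/p^\tau B$.

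Let $\Lambda$ be the subring of $\End(B)$ generated by $X_2$. For $v\in B$ let $\delta(v)$ be the largest $j\leq t$ such that the image of $v\Lambda$ in $B/p^jB$ has rank at most $R$. This is constant on $A$-orbits. Take a primitive $w\in[B,J]$ and put $\tau=\lfloor t/(\gamma+1)\rfloor$. Suppose that the image of some $v\Lambda$ in $B/p^\tau B$ has rank greater than $2R$. Since $p^jv\Lambda\subseteq w\Lambda+(w+p^jv)\Lambda$, we get
$$j\leq\delta(w+p^jv)<j+\tau\qquad(j=\tau,2\tau,\ldots,\gamma\tau).$$
This contradicts \eqref{eq:few}. So it suffices to replace $B$ by $B/p^\tau B$. \hfill$\qed$

\subsection{}\label{faithful} We may assume that $\overline L$ acts faithfully on $B/p^2B$.

\medskip

By \ref{cyclic} and \eqref{eq:homo}, $B$ has an $X_2$-quotient $T\cong(\ZZ/p^\theta)^r$, where $\theta=\lfloor t/R\rfloor$ and $1\leq r\leq R$. Let $\mathcal O$ be the ring of integers of $\overline{\mathbb Q}_p$, with $\val(p)=1$. Let $u\in X_2$, lift its matrix on $T$ to $\mathrm M_r(\ZZ_p)$, and let $\alpha$ be an eigenvalue of the lift. Then $\beta=\val(\alpha-1)\geq2$. We claim that $\beta\geq\theta/(4R)$, and we may assume that $\alpha\neq1$.

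There is a homomorphism $\varphi:B\to\mathcal O/p^\theta\mathcal O$, taking a unit value, with $\varphi(vu)=\alpha\varphi(v)$. As $\omega_A(X)\leq n$, there are distinct positive integers $m,m'\leq2n+1$, prime to $p$, such that $u^m$ and $u^{m'}$ are $A$-conjugate. So $u^a=u^\kappa$ for some $a\in A$, where $\kappa=m'/m\in\ZZ_p^*$. For $0\leq i\leq2R$ put $\varphi_i(v)=\varphi(va^i)$ and $\alpha_i=\alpha^{\kappa^i}$. Then $\varphi_i(vu)=\alpha_i\varphi_i(v)$, and for $i\neq j$
$$\val(\alpha_i-\alpha_j)=\beta+\val(\kappa^i-\kappa^j)\leq\beta+2R\log(2n+1).$$

Each subgroup $\{v:\val\varphi_i(v)>2R\}$ has index greater than $2R+1$, so some $v\in B$ lies in none of them. By \ref{cyclic} and Nakayama's lemma, $vg(u)=0$ for a monic integer polynomial $g$ of degree $2R$. Hence $\val g(\alpha_i)\geq\theta-2R$ for all $i$. Lagrange's identity $1=\sum_ig(\alpha_i)/\prod_{j\neq i}(\alpha_i-\alpha_j)$ now gives
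$$\theta-2R\leq2R\bigl(\beta+2R\log(2n+1)\bigr),$$
and the claim follows.

The next argument is a form of the $p$-adic joint spectral radius formula; compare \cite{breuillard}. Let $I\subseteq\mathrm M_r(\ZZ_p)$ consist of the matrices that act on $T$ as integer combinations of the elements $u-1$, $u\in X_2$. It is closed under multiplication. By the claim, its traces are divisible by $p^k$, where $k=\lfloor\theta/(4R)\rfloor$. By Newton's identities, all eigenvalues of elements of $I$ have valuation at least $(k-R)/R$. Put $b=\lfloor(k-R)/(2R^2)\rfloor$. Then every product of at most $2R$ elements of $p^{-b}I$ is integral over $\ZZ_p$.

Shirshov's theorem \cite[Section 4.2]{rowen} says that a finitely generated algebra with a monic polynomial identity of degree $d$ is a finitely generated module, provided that the words of length at most $d$ in its generators are integral. It applies to the algebra generated by $p^{-b}I$, which satisfies the standard identity of degree $2r$. So the sets $p^{-bl}I^l$, $l\geq1$, are uniformly bounded. Therefore $\ZZ_p^rI$ does not contain $p^{b-1}\ZZ_p^r$, and $B/[B,X_2]$ has exponent at least $p^b$. By \ref{irred}, $[B,X_2]\leq p^{b-\gamma}B$. Replacing $B$ by $B/p^{b-\gamma}B$, we may assume that $X_2=1$.

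The kernel of $\overline L$ on $B/p^2B$ is now a normal $p$-subgroup meeting $X$ trivially. By (iii) its exponent is at most $p^\lambda$. An automorphism $1+p^jY$, with $j\geq2$ and $Y$ non-zero modulo $p$, has order $p^{t-j}$. So this kernel is trivial on $B/p^{t-\lambda}B$, which we take as our final $B$. \hfill$\qed$

\subsection{}\label{abelian} Every $A$-invariant abelian subgroup of $Q=O_p(\overline L)$ is cyclic.

\medskip

Otherwise $Q$ has a non-cyclic elementary abelian $A$-invariant subgroup $Z$. If $h$ centralizes $Z$, consider $[B,h]$. If not, consider $[B,z]$ for some $1\neq z=[z',h]$ with $z'\in Z$. In both cases we get a $Z$-submodule of rank at most $2N$ and, by \ref{faithful}, of exponent at least $p^{t-1}$. By \eqref{eq:homo} it contains a homocyclic $Z$-submodule $T$ of exponent $p^\theta$, where $\theta=\lfloor(t-1)/(2N)\rfloor$. The kernel $Z_1$ of $Z$ on $T/p^2T$ has index at most $p^{8N^2}$. It centralizes $pT$, because its elements have order at most $p$.

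In the integral group ring of a non-cyclic group of order $p^2$, the sum of the norm elements of the subgroups of order $p$ equals $p$ plus the norm element of the whole group. So as long as $Z/Z_1$ is not cyclic, we can enlarge $Z_1$ by a factor $p$ while dividing $\exp C_B(Z_1)$ by at most $p$. In this way we find a subgroup $Z_0\neq1$ of index $p$ in $Z$ fixing a primitive element $w$ of $B'=B[p^{\theta'}]$, where $\theta'=\theta-1-8N^2$.

Let $\gamma+2\leq j\leq\theta'-2$. If $Z$ fixed $w$ modulo $p^jB'$, then \ref{irred}, applied to $B'/p^jB'$, would show that $Z$ is trivial on $B/p^2B$. So the stabilizer in $Z$ of $w$ modulo $p^jB'$ is $Z_0$. Choose $v\in B'$ not fixed by $Z_0$ modulo $p^2B'$. Consider the largest $i$ such that the stabilizer in $Z$ of $w+p^jv$ modulo $p^iB'$ has index at most $p$. It equals $j$ or $j+1$, and it depends only on the $A$-orbit of $w+p^jv$. Since $\theta'$ is large, this contradicts \eqref{eq:few}. \hfill$\qed$

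\subsection{}\label{smallL} $|\overline L|\leq p^{\Gamma^C}$.

\medskip

By \ref{support} it suffices to bound $|Q|$, and we may assume that $Q\neq1$. Let $d$ be the rank of $B$. If $d\leq4N$, the bound follows from \ref{faithful}, so let $d>4N$. Take a critical subgroup $Q_0$ of $Q$ \cite[5.3.11]{gorenstein}. It is characteristic and of class at most $2$, and $C_Q(Q_0)=Z(Q_0)$. By \ref{abelian}, $Z(Q_0)$ has a unique subgroup $\langle z\rangle$ of order $p$. By \ref{irred} and \ref{faithful}, $[B,z]$ has rank $d$ and $C_B(z)$ has exponent at most $p^{\gamma+1}$.

If $1\neq x\in Q_0$, then $z$ is a power of $x$ or a commutator $[x,x']$. Hence $[B,x]$ has rank at least $d/2>2N$. In particular $x$ is not of the form $[x',h]$, and so $h$ centralizes $Q_0$. Thus $Q_0$ acts on $[B,h]\cap B[p^{\gamma+2}]$, and the action is faithful because $z$ acts non-trivially. Therefore $|Q_0|\leq p^{(\gamma+2)N^2}$, and $|Q|\leq|Q_0||\Aut(Q_0)|\leq p^{\Gamma^C}$. \hfill$\qed$

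\medskip

We can now finish the proof. By (i) we have $\log p\leq\lambda$, so \ref{smallL} shows that $A_0=C_A(\overline L)$ has index at most $p^{\Gamma^C}$. Since $\overline L$ is perfect and non-trivial, the subring of $\End(B)$ that it generates is non-commutative modulo its radical. Lifting matrix units, we find in this subring non-zero elements $e_{ij}$, $1\leq i,j\leq2$, with $e_{ij}e_{kl}=\delta_{jk}e_{il}$. Take a primitive $w\in Be_{11}$, and for $a\in\ZZ/p^t$ put $v_a=w+awe_{12}$. Then $v_a$ is primitive, and
$$v_a(e_{22}-be_{12})=(a-b)we_{12}$$
vanishes only if $a=b$. So the $v_a$ lie in $p^t$ different $A_0$-orbits. By \eqref{eq:few}, $p^t\leq\gamma p^{\Gamma^C}$. This contradiction proves Theorem \ref{exponent}.

\section{Finite groups with bounded $\qq(G)$}\label{sec:main}

We are ready to answer the question of Bors, Giudici and Praeger.

\begin{teor}\label{main}
There is an absolute constant $C$ such that every finite group $G$ satisfies
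$$\log|G:\Rad(G)|\leq C\,\qq(G)^C.$$
Moreover $\omega(S)\leq C\,\qq(G)^C$ for every non-abelian composition factor $S$ of $G$.
\end{teor}

Two further lemmas are needed. Below, $o(1)$ tends to $0$ as $\mu\to\infty$, uniformly in all the other data. We write $d(m)$ for the number of divisors of $m$, and $v_p(m)$ for the exponent of $p$ in $m$.

\begin{lemma}\label{semisimple}
If $X$ is semisimple and $\omega_A(X)\leq\mu$, then $\oo(X)\leq\mu^{o(1)}$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1/2$. By Lemma \ref{simple}, all but finitely many simple groups $S$ satisfy $\oo(S)\leq k^\varepsilon$, where $k=\omega(S)$. The exceptional factors of $X$ generate a group of exponent bounded in terms of $\varepsilon$. Consider any other homogeneous component $S^m$. Let $m'$ be the minimum of $m$ and the number of prime divisors of $|S|$, so that $m'\leq\oo(S)\leq\sqrt k$. The order of an element of $S^m$ is already attained on $m'$ of its coordinates. Hence
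$$\oo(S^m)\leq k^{\varepsilon m'}\leq(k/m')^{2\varepsilon m'}\leq\binom{m'+k-1}{m'}^{2\varepsilon}\leq\omega(S^m)^{2\varepsilon}.$$
Multiplying over the components gives $\oo(X)\leq C_\varepsilon\mu^{2\varepsilon}$.
\end{proof}

\begin{lemma}\label{schur}
If $N\unlhd X$, then $\exp H_2(X)$ divides $\exp H_2(X/N)\exp(N/N')\exp H_2(N)$. If the Sylow $p$-subgroups of $X$ have derived length $l$ and exponent $p^e$, then $v_p(\exp H_2(X))\leq2le$.
\end{lemma}

\begin{proof}
The first assertion follows from the Lyndon--Hochschild--Serre spectral sequence. For the second, reduce to a Sylow subgroup by transfer. Then apply the first along the derived series, using $H_2(N)=\bigwedge^2N$ for abelian $N$.
\end{proof}

We begin the proof of Theorem \ref{main}. We may assume that $G$ is not solvable. Let $A=\Aut(G)\ltimes G$, so that $\omega_A(G)=\omega(G)$, and let $K$ be the last term of the derived series of $G$.

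\subsection{}\label{frattini} There is an $A$-invariant subgroup $\Phi\leq\Fit(K)$ with the following properties, where $\Kh=K/\Phi$ and $V=\Fit(\Kh)$. The group $V$ is a direct sum of irreducible $A$-modules, none centralized by $K$; in particular $Z(\Kh)=1$. Every prime divisor of $|\Phi|$ divides $|V|$ or $|H_2(\Kh/V)|$.

\medskip

Let $\Phi$ be the intersection of the maximal $A$-invariant subgroups $N$ of $\Fit(K)$ such that $K$ acts non-trivially on $\Fit(K)/N$, with $\Phi=\Fit(K)$ if there are none. Let $\Phi_0$ be the intersection of $\Fit(K)$ with the Frattini subgroup of $A$. By the theorems of Gasch\"utz \cite[III.3 and III.4]{huppert}, $\Fit(K)/\Phi_0$ is a completely reducible $A$-module and is complemented in $A/\Phi_0$. As $K$ is perfect, it centralizes no irreducible summand. So $\Phi\leq\Phi_0$, and therefore $V=\Fit(K)/\Phi$.

If $p$ divides $|\Phi|$ but not $|V|$, then $\Fit(K)$ has a non-trivial $p$-quotient centralized by $K$. So $p$ divides $|H_2(K/\Fit(K))|$. \hfill$\qed$

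\medskip

Put $\mu=\omega_A(\Kh)$, $Y=C_G(\Kh)$ and $H=G/Y$. Then $YK/\Phi=Y/\Phi\times\Kh$. We regard $\Kh$ as a normal subgroup of $H$; the quotient is solvable. Our goal is to prove that $\qq(G)\geq\mu^c$ when $\mu$ is large. Put $\xi=C_3\log\mu$ and $\eta=\lceil C_3(\log\log\mu)^2\rceil$, where $C_3$ is a large constant.

\subsection{}\label{series} There are an integer $M_0\leq\mu^C$ and an $A$-invariant series of $H$, of bounded length, each of whose factors is of one of the following types:
\begin{enumerate}[(a)]
\item abelian of exponent dividing $M_0$;
\item a group with no prime divisor above $\xi$, whose Sylow subgroups have derived length at most $\eta$ and exponent at most $2^\eta$;
\item a semisimple $A$-section of $\Kh$.
\end{enumerate}

\medskip

Apply Theorem \ref{fields} to $\Kh$ and $V$, and let $M_0$ be the product of the numbers $q(q-1)f$ over $q=p^f\in\mathcal Q$. Let $R=\Rad(H)$. We have $[C_R(V),\Kh]\leq C_{\Rad(\Kh)}(V)=V$. So $C_R(V)$ embeds in the group of derivations $\Kh/V\to V$, and has type (a).

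Let $R_0$ be the kernel of the action of $R$ on the blocks of all the summands of $V$. By Lemma \ref{perm}, $R/R_0$ has type (b). Inside $R_0$ take the elements that are scalar on every block, and those that are linear on every block. By Lemma \ref{linear}(1), these subgroups divide $R_0/C_R(V)$ into factors of types (a), (b) and (a).

The socle of $H/R$ has type (c). Modulo the socle, the kernel of the action on its simple factors has type (b), by Lemma \ref{simple}(2). It remains to consider the group $X$ induced on these factors, to which Lemma \ref{perm} applies. The Sylow subgroups of $X$ satisfy the bounds in (b). Its only $A$-chief factors with a prime divisor above $\xi$ are of the form $T=\Alt(n)^m$ with $n>\xi$. For these we have $\omega(\Alt(n))\geq n/2$, so Lemma \ref{count}(3) forces $m\leq\log\mu$.

Let $X_0$ consist of the elements of $X$ centralizing all these $T$, and let $X_1$ consist of those inducing inner automorphisms on all of them. Then $X_0$ has type (b) and $X_1/X_0$ has type (c). Finally $X/X_1$ embeds in a product of groups $\Sym(2)\wr\Sym(m)$, so it has type (b). \hfill$\qed$

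\medskip

Let $\pi$ be the set of prime divisors of $|\Phi|$, and put $j=|\pi|$. Let $m_p$ be the largest dimension of a classical composition factor of $\Kh$ of characteristic $p$, or $0$ if there is none.

\subsection{}\label{top} We have $\oo(H)\leq\mu^{o(1)}$, $j\leq C\log\mu/\log\log\mu$ and $\sum_{p\in\pi}m_p\leq C\log\mu$. Moreover there is an integer $M$ with $d(M)\leq\mu^{o(1)}$ such that, for every quotient of $\Kh$, the exponents of its Schur multiplier and of its normal $p$-subgroups divide $M$.

\medskip

Let $M$ be a sufficiently large fixed power of $M_0\prod_{p\leq\xi}p^{\eta^2}$. By the divisor bound and Chebyshev's estimates, $d(M)\leq\mu^{o(1)}$ and $M$ has at most $C\log\mu/\log\log\mu$ prime divisors. The bound on $\oo(H)$ follows from \ref{series} and Lemmas \ref{count} and \ref{semisimple}.

Every quotient of $\Kh$ inherits a series of bounded length whose factors have type (a) or (b), or are semisimple. Lemmas \ref{schur} and \ref{simple}(2) then give the assertion on exponents. By \ref{frattini}, all primes in $\pi$ divide $M$, and this bounds $j$.

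The factors in the socle of $H/R$ contribute at most $C\log\mu$ to $\sum m_p$, by Lemmas \ref{count} and \ref{simple}. Any other classical factor has dimension at most $C\log\log\mu$, by Lemmas \ref{perm} and \ref{simple}. The bound on $j$ completes the proof. \hfill$\qed$

\medskip

It remains to compare $\oo(Y)$ with $\omega(G)$. For a set of primes $\sigma$, let $\Phi_\sigma$ be the Hall $\sigma$-subgroup of $\Phi$. For $y\in Y$ and $p\in\pi$, define $E_p(y)$ by
$$\exp C_{\Phi_p}(y_{p'})=p^{E_p(y)},$$
where $y_{p'}$ is the $p'$-part of $y$. By the Schur--Zassenhaus theorem,
\begin{equation}\label{eq:sz}
\text{two $\sigma'$-elements of a coset of $\Phi$ are $\Phi$-conjugate modulo }\Phi_{\sigma'}.
\end{equation}
So for a $\sigma'$-element $y$ and $p\in\sigma\cap\pi$, the number $E_p(y)$ depends only on the $A$-orbit of $y\Phi$.

\subsection{}\label{coset} Let $\sigma\subseteq\pi$ and let $y\in Y$ be a $\sigma'$-element. If $\mu$ is large, then the coset $yK$ meets at least $\mu^c\prod_{p\in\sigma}(E_p(y)+1)$ automorphism orbits of $G$.

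\medskip

We work modulo $\Phi_{\sigma'}$ and write $E_p=E_p(y)$. In this quotient put $A_y=C_A(y)$ and $N=C_{\Phi_\sigma}(y)$, and let $L$ be the last term of the derived series of $C_K(y)$. By coprime action $C_K(y)/N\cong\Kh$. Hence $L/(L\cap N)\cong\Kh$.

For $p\in\sigma$ put $P_p=N_p/C_{N_p}(L)$ and $Z_p=L\cap C_{N_p}(L)$. Let $p^{e_p}$ and $p^{z_p}$ be their exponents, and let $n_p=\omega_{A_y}(P_p)$. Since $L$ is perfect, the three subgroups lemma gives $C_{P_p}(L)=1$. Among the $A_y$-chief factors of $P_p$ not centralized by $L$, choose $V_p$ with $q_p=|F(V_p)|$ maximal; put $q_p=1$ if $P_p=1$. By \ref{top}, Theorem \ref{exponent} applies in $A_y/C_{N_p}(L)$ with
$$\lambda_p=(1+v_p(M))(2+m_p+\lceil\log q_p\rceil).$$

The group $Z_p$ is central in the perfect group $L$, so it is a quotient of $H_2(L/Z_p)$. The group $(L\cap N_p)/Z_p$ embeds in $P_p$, which has class less than $n_p$ and so derived length at most $\log2n_p$. Lemma \ref{schur} therefore gives $z_p\leq Ce_p\log2n_p+v_p(M)$. Together with Theorem \ref{exponent}, this yields
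\begin{equation}\label{eq:ez}
e_p+z_p\leq C\lambda_pn_p^{1-c}.
\end{equation}

Let $\sigma_1$ be the set of $p\in\sigma$ with $e_p+z_p>E_p/4$, and let $\sigma_2=\sigma\setminus\sigma_1$. Put
$$\nu=\max\{\omega_{A_y}(N_{\sigma_1}),\ \omega_{A_y}(\Kh)\}\geq\mu .$$
The sum of the $V_p$ with $p\in\sigma_1$ is an $A_y$-section of $N_{\sigma_1}$, on which $L$ acts through $\Kh$. By Theorem \ref{fields}, $\sum_{\sigma_1}\log q_p\leq C\log\nu$. Thus by \ref{top}, the numbers $2+m_p+\lceil\log q_p\rceil$ with $p\in\sigma_1$ have sum at most $C\log\nu$, and there are at most $C\log\nu/\log\log\nu$ of them. By the inequality of the means, their product is $\nu^{o(1)}$. Hence $\prod_{\sigma_1}\lambda_p\leq\nu^{o(1)}$. Since $\prod_{\sigma_1}n_p\leq\nu$, inequality \eqref{eq:ez} gives
\begin{equation}\label{eq:sigma1}
\prod_{p\in\sigma_1}(E_p+1)\leq\nu^{1-c+o(1)}.
\end{equation}

We now count orbits in two ways. For $v\in N$, the $\sigma'$-part of $yv$ is $y$. So these elements lie in at least
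$$\omega_{A_y}(N)\geq\omega_{A_y}(N_{\sigma_1})\prod_{p\in\sigma_2}(E_p+1)$$
different $A$-orbits.

Next consider the elements $ygz$, with $g\in L$ and $z\in C_{N_{\sigma_2}}(L)$. Their three factors commute. Suppose that $a\in A$ maps $yg\Phi$ to $yg'\Phi$. Then $a$ fixes $y\Phi$ and maps $g\Phi$ to $g'\Phi$, and $a\in A_y\Phi$ by \eqref{eq:sz}. So the cosets $yg\Phi$ lie in at least $\omega_{A_y}(\Kh)$ orbits.

Fix $g$, put $m=|g\Phi|$, and let $p\in\sigma_2$. Then $v_p(|g|)\leq v_p(m)+E_p/4$, whereas $C_{N_p}(L)$ has exponent at least $p^{3E_p/4}$. As the $p$-component of $z$ varies, the $p$-part of $|ygz|$ therefore takes at least
$$1+\max\{0,\ E_p/2-v_p(m)\}\geq\frac{E_p+1}{2(v_p(m)+1)}$$
values. These choices are independent for different primes, and $d(m)\leq\oo(H)$.

Taking the better of the two counts, we see that $yK$ meets at least
$$\frac{\nu}{2^j\,\oo(H)}\prod_{p\in\sigma_2}(E_p+1)$$
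orbits. The assertion follows from \ref{top} and \eqref{eq:sigma1}. \hfill$\qed$

\subsection{}\label{orders} If $\mu$ is large, then $\oo(Y)\leq4^j\mu^{-c}\,\omega(G)$.

\medskip

Let $x\in Y$ and put $l_p=v_p(|x|)$. Start with $y=x$ and $\sigma=\emptyset$. As long as some $p\in\pi\setminus\sigma$ satisfies $l_p\leq2E_p(y)$, add $p$ to $\sigma$ and replace $y$ by $y_{p'}$. Replacing $y$ by a power does not decrease any $E_p(y)$. So at the end $y$ is a $\sigma'$-element, with $l_p\leq2E_p(y)$ for $p\in\sigma$ and $l_p>2E_p(y)$ for $p\in\pi\setminus\sigma$.

Let $p\in\pi\setminus\sigma$. Since $\langle y\rangle\cap\Phi_p\leq C_{\Phi_p}(y_{p'})$, we have $v_p(|y\Phi|)\geq l_p-E_p(y)\geq\lceil l_p/2\rceil$. Replace $y$ once more by a power, so that $v_p(|y\Phi|)=\lceil l_p/2\rceil$ for $p\in\pi\setminus\sigma$ and still $v_p(|y\Phi|)=l_p$ for $p\notin\pi$. Then $\sigma$ and the $A$-orbit of $y\Phi$ leave at most $2^j\prod_{p\in\sigma}(E_p(y)+1)$ possibilities for $|x|$.

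Fix $\sigma$. As $Y\cap K=\Phi$, the cosets $yK$ coming from different $A$-orbits of $Y/\Phi$ meet disjoint sets of automorphism orbits. By \ref{coset}, at most $2^j\mu^{-c}\omega(G)$ orders arise from $\sigma$. There are $2^j$ choices for $\sigma$. \hfill$\qed$

\medskip

By \ref{top} and \ref{orders}, $\oo(G)\leq\oo(H)\oo(Y)\leq\mu^{-c+o(1)}\omega(G)$. Since $\qq(G)\geq1$ in any case, we conclude that
$$\mu\leq C\,\qq(G)^C.$$
Every non-abelian $A$-chief factor of $G$ is an $A$-section of $\Kh$. So every non-abelian composition factor $S$ of $G$ has $\omega(S)\leq\mu$.

We finish as in \cite[Theorem 2]{dgb}. The socle of $G/\Rad(G)$ is an $A$-section of $\Kh$, so it has fewer than $\mu$ simple factors. The group $G/\Rad(G)$ embeds in the automorphism group of its socle. By Lemma \ref{simple},
$$\log|G:\Rad(G)|\leq\mu\log\mu+C\mu(\log\mu)^3\leq C\,\qq(G)^C.$$
This proves Theorem \ref{main}.

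\medskip

For $G=\Alt(5)^n$ with $n\geq3$ we have $\omega(G)=\binom{n+3}{3}$ and $\oo(G)=8$. Hence $\log|G:\Rad(G)|\geq c\,\qq(G)^{1/3}$ for these groups, and only the value of $C$ in the bound for the index can be improved.

\end{document}
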